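\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\cont{\mathfrak{c}}
\newcommand\restr{\upharpoonright}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\numberwithin{equation}{section}

\title[Connected sets and their connected subsets]{On connected sets which are homeomorphic to all of their nondegenerate connected subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1944 Erd\H{o}s asked whether every nondegenerate connected set has a nondegenerate connected subset to which it is not homeomorphic. We show that the Continuum Hypothesis gives a negative answer, already in the plane. Our example $X$ has the further property that if $Y\subseteq X$ is nondegenerate and connected, then every finite partial injection from $X$ to $Y$ extends to a homeomorphism of $X$ onto $Y$. The construction transfers to Knaster's continuum the strategy by which Cummings, Eisworth, and Moore built a minimal Countryman line. We also show that ZFC alone does not provide an example inside this continuum.
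\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{nondegenerate} if it has more than one point. An arc is homeomorphic to each of its nondegenerate subcontinua, and Mazurkiewicz asked whether any other plane continuum behaves in this way. The answer is provided by the pseudo-arc.

\begin{theorem} (Moise \cite{moise})
There is an indecomposable plane continuum which is homeomorphic to each of its nondegenerate subcontinua.
\end{theorem}

Hoehn and Oversteegen \cite{HO} have shown that the plane contains no third example. The problem changes character if all connected subsets are taken into account. No continuum is an example then, since deleting a non-cut point leaves a connected set which is not compact. Erd\H{o}s asked, for subsets of Euclidean space, whether there is any example at all.

\begin{question} \label{erdos_q} (Erd\H{o}s \cite{erdos})
Does every nondegenerate connected set have a nondegenerate connected subset which is not homeomorphic to it?
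\end{question}

In this paper we use the Continuum Hypothesis (CH) to construct a counterexample.

\subsection*{Mathematical and historical background}
A separable space admits only $\cont$ continuous maps into $\Rbb^n$, so a counterexample must have few connected subsets. Sets with few connected subsets have a long history. Swingle \cite{swingle} constructed \emph{widely connected} sets, in which every nondegenerate connected subset is dense. Miller \cite{miller} used CH to obtain one which is not the union of two disjoint nondegenerate connected sets. Both worked inside indecomposable continua; see Lipham \cite{lipham} for more recent constructions. The closest predecessor of our result is the following.

\begin{theorem} \label{rudin_thm} (Rudin \cite{rudin})
Assume CH. There is a nondegenerate connected set $X\subseteq\Rbb^2$ such that $X\setminus Y$ is countable for every nondegenerate connected $Y\subseteq X$.
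\end{theorem}

Outside the metrizable spaces one can go further.

\begin{theorem} (Gruenhage \cite{gruenhage})
Assume CH. There is an infinite connected perfectly normal space in which every nondegenerate connected set is cofinite.
\end{theorem}

Rudin's example has only $\cont$ connected subsets, and it is sometimes quoted as answering Question \ref{erdos_q} as well. Theorem \ref{rudin_thm}, however, says nothing about the homeomorphism types of these subsets. We will see in Proposition \ref{not_enough} that its conclusion does not force them to be homeomorphic. We know of no earlier proof that a counterexample to Question \ref{erdos_q} is consistent.

Our approach comes from a problem of the same shape about linear orders.

\begin{theorem} (Cummings, Eisworth, and Moore \cite{CEM})
If $\diamondsuit$ holds, then some Countryman line can be embedded into every one of its uncountable suborders.
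\end{theorem}

Their method also works at higher cardinals, and has been extended by Shalev \cite{shalev}. They build a tree which is closed under a family of \emph{modifications}. This closure guarantees that certain canonical subtrees, the \emph{frozen cones}, contain copies of the whole tree. A potential subtree which contains no frozen cone is then prevented from growing. Since each new level consists of all modifications of a single sequence, this sealing has to be carried out against all of the modifications at once. In the end every subobject has either been sealed or been supplied with a copy of the whole.

\subsection*{Main results}
We will establish a dichotomy of this kind for connected sets.

\begin{theorem} \label{main_thm}
Assume CH. There is a nondegenerate connected set $X\subseteq\Rbb^2$ which is homeomorphic to each of its nondegenerate connected subsets. In fact, if $Y\subseteq X$ is nondegenerate and connected, then $X\setminus Y$ is countable and every finite partial injection from $X$ to $Y$ extends to a homeomorphism of $X$ onto $Y$.
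\end{theorem}

In particular $X$ is strongly $n$-homogeneous for every $n$. The plane cannot be replaced by the line, whose connected subsets are intervals.

The set $X$ will be built inside Knaster's continuum by adding whole orbits of a countable group. For each countable $C\subseteq X$, either we freeze a closed set whose only points in $X$ belong to $C$, thereby disconnecting $X\setminus C$, or else some modification maps $X$ onto $X\setminus C$. It is this plan, rather than any particular theorem, that we take from \cite{CEM}. Two new difficulties arise. First, freezing must neither disconnect $X$ itself nor conflict with the group. This is handled by a $\sigma$-ideal which the group preserves. Second, our maps have to be onto, and so the modifications are created during the recursion instead of being fixed in advance.

Several other ideas have precedents. Making all nondegenerate connected subsets co-countable is due to Rudin, although we give our own proof. Absorbing countable sets by means of a free group goes back to Mycielski \cite{mycielski}. Bonnet and Shelah \cite{BS} used $\diamondsuit$ to build a compact space homeomorphic to all of its uncountable closed subspaces. Our modifications are similar in spirit to the nearly continuous Kakutani equivalences of \cite{RR}.

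\subsection*{Organization}
Section \ref{prelim:sec} reviews Knaster's continuum. Section \ref{cuts:sec} characterizes its dense connected subsets and identifies the sets which may be frozen. The modifications are constructed in Section \ref{mod:sec}. All of this takes place in ZFC. Theorem \ref{main_thm} is proved in Section \ref{erdos:sec}, and Section \ref{remarks:sec} discusses its hypothesis and its relation to Rudin's theorem.

\section{Preliminaries} \label{prelim:sec}

The facts in this section are standard; see \cite{nadler} for continua and \cite{kechris} for Baire category. The letters $M$ and $N$ always denote powers of $2$.

Let $P$ be the dyadic solenoid, the inverse limit of the circles $\Rbb/N\Zbb$. We write $x \bmod N$ for the coordinates of $x\in P$ and regard $\Rbb$ as a dense subgroup of $P$. The subgroup $\Omega:=\{x\in P: x \bmod 1=0\}$ is the Cantor set of $2$-adic integers. Let $K$ be obtained from $P$ by identifying each $x$ with $-x$. The quotient map $q:P\to K$ is open and closed. The space $K$ is the inverse limit of arcs under the tent map. That is, it is Knaster's bucket-handle continuum. It embeds in the plane, and its nondegenerate proper subcontinua are arcs.

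The cosets of $\Rbb$ in $P$, and their images in $K$, will be called \emph{leaves}. They are the path components of these spaces, and each is dense. The leaf $q[\Rbb]$ is \emph{exceptional}. Since $P$ has no element of order $2$, every other leaf of $K$ is the image of two distinct leaves of $P$. A subset of $K$ is \emph{transversal} if it has at most one point in each leaf and none in the exceptional leaf.

\begin{lemma} \label{wide}
Suppose that $O\subseteq K$ is nonempty and open and that $x,y\in K\setminus O$ lie in different leaves. Then some relatively clopen subset of $K\setminus O$ contains $x$ but not $y$. In particular, a nondegenerate connected transversal set is dense in $K$.
\end{lemma}

\begin{proof}
For some $N$ and $a\in\Rbb$, the set $q^{-1}[O]$ contains $a+N\Omega$. Addition maps $N\Omega\times(a,a+N)$ homeomorphically onto $P\setminus(a+N\Omega)$, and points in different leaves have different first coordinates in this product. Thus some clopen subset of $q^{-1}[K\setminus O]$ contains a preimage of $x$ and no preimage of $y$. Its image is as required.
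\end{proof}

Define $\pi:\Omega\times\Rbb\to K$ by $\pi(c,s):=q(c+s)$, and let $\pr$ be the projection of $\Omega\times\Rbb$ onto $\Omega$. The map $\pi$ is a continuous open surjection. Its fibers are the orbits of the countable group $\Delta$ of maps $(c,s)\mapsto\pm(c+k,s-k)$ with $k\in\Zbb$. It follows that a subset of $K$ is meager exactly when its preimage is.

A subset of $K$ is \emph{small} if the union of the leaves which meet it is meager. The small sets form a $\sigma$-ideal. For $E\subseteq\Omega\times\Rbb$, the union of the leaves meeting $\pi[E]$ has preimage $(\pm\pr[E]+\Zbb)\times\Rbb$. By the Kuratowski--Ulam theorem,
\[
\pi[E]\text{ is small}\quad\Longleftrightarrow\quad\pr[E]\text{ is meager in }\Omega.
\]
We will use this equivalence without comment. In particular, countable sets are small.

\section{Cuts and frozen sets} \label{cuts:sec}

We begin with a class of compact sets which detects connectedness. A \emph{rectangle} is a set $B\times[a,b]$ where $B\subseteq\Omega$, its \emph{base}, is nonempty and clopen and $a<b$ are rational. There are only countably many rectangles.

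\begin{definition}
A \emph{cut} is a compact set $T\subseteq\Omega\times\Rbb$ such that:
\begin{itemize}
\item its \emph{base} $B:=\pr[T]$ is nonempty and clopen;
\item for every $c\in B$, the fiber $T_c:=\{s:(c,s)\in T\}$ is an interval or a point;
\item $T_c$ is a point for a dense set of $c\in B$.
\end{itemize}
A \emph{subcut} of $T$ is a cut contained in $T$. We say that $T$ \emph{meets} or \emph{misses} a subset of $K$ if $\pi[T]$ does.
\end{definition}

By compactness the fibers of a cut vary upper semicontinuously. Hence $T_c$ is a point for comeagerly many $c\in B$, and the parts of $B\times\Rbb$ above and below $T$ are open. If $B'\subseteq B$ is nonempty and clopen, then $T\restr B':=T\cap(B'\times\Rbb)$ is a subcut. Any other subcut with base $B'$ differs from it only over a meager set. Elements of $\Delta$ map cuts to cuts, and $\pi[T]$ is nowhere dense but not small.

Cuts will be produced by fusion.

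\begin{lemma} \label{fusion}
Let $O_n\subseteq\Omega\times\Rbb$ $(n<\omega)$ be open and let $A\subseteq\bigcap_nO_n$. Let $\Rcal$ be a nonempty family of rectangles which is closed under shrinking bases. Suppose that:
\begin{enumerate}
\item \label{fus1} every point of $A$ has a neighborhood base contained in $\Rcal$, and the interior of every member of $\Rcal$ meets $A$;
\item \label{fus2} if $R\in\Rcal$, $c\in\pr[R]$, and $n<\omega$, then there is an $R'\in\Rcal$ with $R'\subseteq R\cap O_n$ and $c\in\pr[R']$.
\end{enumerate}
Then there is a cut $T\subseteq\bigcap_nO_n$ each subcut of which intersects $A$.
\end{lemma}

\begin{proof}
Fix $T_0\in\Rcal$ with base $B$ and list the nonempty clopen subsets of $B$ as $B_n$ $(n<\omega)$. We construct a decreasing sequence of sets $T_n$, each a finite union of members of $\Rcal$ whose bases partition $B$. We also construct an increasing sequence of finite sets $A_n\subseteq A$, starting with $A_0=\emptyset$, such that $A_n$ lies in the interior of $T_n$ and $\pr$ is injective on $A_n$.

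Given $T_n$ and $A_n$, shrink one of the rectangles of $T_n$ so that its base lies in $B_n\setminus\pr[A_n]$. Form $A_{n+1}$ by adding a point of $A$ from the interior of this rectangle. By (\ref{fus1}), the points of $A_{n+1}$ have neighborhoods in $\Rcal$ which lie in $T_n\cap O_n$, have disjoint bases, and have height less than $2^{-n}$. By (\ref{fus2}) and compactness, the rest of $B$ can be partitioned into the bases of finitely many members of $\Rcal$ contained in $T_n\cap O_n$. Let $T_{n+1}$ be the union of all these rectangles.

Set $T:=\bigcap_nT_n$. Its fibers over $B$ are nonempty and connected, and $T_c=\{s\}$ whenever $(c,s)\in\bigcup_nA_n$. Since these $c$ are dense in $B$, the set $T$ is a cut and every subcut contains one of these points.
\end{proof}

\begin{lemma} \label{crossing}
Let $U,V\subseteq\Omega\times\Rbb$ be disjoint open sets. Let $R_0$ be a rectangle whose bottom edge lies in $U$, whose top edge lies in $V$, and in which $U\cup V$ is dense. Then $S:=R_0\setminus(U\cup V)$ contains a cut.
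\end{lemma}

\begin{proof}
Let $\Rcal$ consist of the rectangles in $R_0$ with bottom edge in $U$ and top edge in $V$. Given $B\times[a,b]\in\Rcal$ and $c\in B$, put
\[
s_1:=\inf\{s\in[a,b]:(c,s)\in V\},\qquad s_0:=\sup\{s\in[a,s_1]:(c,s)\in U\}.
\]
Then $a<s_0\leq s_1<b$. The segment $\{c\}\times[s_0,s_1]$ lies in $S$ and has a neighborhood base contained in $\Rcal$. Since $S$ is nowhere dense, the Kuratowski--Ulam theorem shows that this segment is a point for comeagerly many $c\in B$. Apply Lemma \ref{fusion}, with $A$ the set of all points obtained in this way and $O_n$ the $2^{-n}$-neighborhood of $S$.
\end{proof}

\begin{proposition} \label{conn_char}
A dense set $Y\subseteq K$ is connected if and only if every cut meets it.
\end{proposition}

\begin{proof}
If $Y$ is disconnected, then it is covered by two disjoint nonempty open subsets of $K$. Any leaf meets both of them, so Lemma \ref{crossing} applies to their preimages, taken in a suitable order, and some rectangle. The resulting cut misses $Y$.

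Conversely, suppose that a cut $T$ with base $B$ misses $Y$. If $N$ is large, then $B+N=B$ and
\[
T':=\{(c,s+N):(c+N,s)\in T\}
\]
is a cut with base $B$ lying above $T$. Note that $\pi[T']=\pi[T]$. Fix a compact interval $J$ with $T\cup T'\subseteq B\times J$. For $c\in B$ we have $\pi[\{c\}\times J]\neq K$, so by compactness there is a nonempty clopen $B'\subseteq B$ with $\pi[B'\times J]\neq K$. Let $O$ be the set of points of $B'\times\Rbb$ strictly between $T$ and $T'$. Then $\pi[O]$ is nonempty, open, and not dense, and its closure is contained in $\pi[O]\cup\pi[T]$. Hence $Y\cap\pi[O]$ is a nonempty proper clopen subset of $Y$.
\end{proof}

Suppose that a countable part $D$ of $X$ has been constructed. To \emph{freeze} a set is to promise that none of its points will be added to $X$ later. We will still have to meet every cut which misses $D$, and this suggests which sets can safely be frozen.

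\begin{definition}
Let $D\subseteq K$ be countable.
\begin{enumerate}
\item $\Ical(D)$ is the family of all $F\subseteq K$ such that $F\cap\pi[T]$ is small for every cut $T$ which misses $D$.
\item A set $C\subseteq D$ is \emph{removable from $D$} if every cut which misses $D\setminus C$ has a subcut which misses $D$.
\item If $Q\subseteq K$ is closed, then $Q^D$ is the set of all $\pi(c,s)$ for which there is a cut $T$ missing $D$ such that $T_c=\{s\}$ and $\pi[T]\setminus Q$ is small.
\end{enumerate}
\end{definition}

Clearly $\Ical(D)$ is a $\sigma$-ideal which contains the small sets and increases with $D$. It contains no nonempty open set, since every such set includes the image of a cut $B\times\{s\}$ missing $D$.

\begin{lemma} \label{ideal}
Let $D\subseteq K$ be countable.
\begin{enumerate}
\item \label{local} If every cut missing $D$ has a subcut $T'$ with $F\cap\pi[T']$ small, then $F\in\Ical(D)$.
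\item \label{remove} If $C$ is removable from $D$, then $\Ical(D\setminus C)=\Ical(D)$, and $C$ is removable from every countable $D'\supseteq D$.
\item \label{pinned} If $C\subseteq D$ is not removable from $D$, then there is a cut $S$ missing $D\setminus C$ with $\pi[S]\in\Ical(D)$.
\item \label{closed} If $Q\subseteq K$ is closed, then $Q\setminus Q^D\in\Ical(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{local}), let $T$ miss $D$. Applying the hypothesis to the restrictions of $T$, we see that the clopen sets $B'$ for which $F\cap\pi[T\restr B']$ is small have dense union in the base of $T$. There are countably many of them, so $F\cap\pi[T]$ is small.

The first part of (\ref{remove}) follows from (\ref{local}), applied to $D\setminus C$. For the second, a cut missing $D'\setminus C$ has a subcut missing $D$, and this subcut misses $D'$.

For (\ref{pinned}), let $S$ be a cut missing $D\setminus C$ all of whose subcuts meet $D$. Suppose that $T$ misses $D$ and that $\pi[S]\cap\pi[T]$ is not small. Then for some $\delta\in\Delta$ the closed set $\pr[S\cap\delta[T]]$ is nonmeager, and so it contains a nonempty clopen set. The part of $S\cap\delta[T]$ over this clopen set is a subcut of $S$ which misses $D$, a contradiction.

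For (\ref{closed}), let $T$ miss $D$ and let $Z$ be the closed set $\pr[T\cap\pi^{-1}[Q]]$. If $B'\subseteq Z$ is nonempty and clopen, then $\pi[T\restr B']\setminus Q$ is small. Thus $\pi(c,s)\in Q^D$ whenever $c$ is interior to $Z$ and $T_c=\{s\}$. This accounts for all but meagerly many $c\in Z$.
\end{proof}

We now introduce the maps under which $X$ will be closed, borrowing a name from \cite{CEM}.

\begin{definition}
A \emph{modifier} is a homeomorphism between two subsets of $K$, each of which is a comeager union of leaves.
\end{definition}

Since the leaves are path components, a modifier $g$ maps leaves onto leaves. Consequently $g$ and $g^{-1}$ preserve smallness. We write $g[F]$ for the image of the part of $F$ on which $g$ is defined. The next lemma is what will allow us to freeze a set against all modifications simultaneously.

\begin{lemma} \label{invariance}
If $g:W\to W'$ is a modifier, $D\subseteq W$ is countable, and $F\in\Ical(D)$, then $g[F]\in\Ical(g[D])$.
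\end{lemma}

\begin{proof}
Let $T$ be a cut missing $g[D]$. The set $W'\setminus\pi[T]$ is dense and so, by Proposition \ref{conn_char}, disconnected. Its preimage under $g$ is dense and disconnected, and contains $D$. By the same proposition some cut $T_1$ misses this preimage. In particular $F\cap\pi[T_1]$ is small.

Let $S$ be the closure in $K$ of $g[\pi[T_1]]$. Then $S\subseteq\pi[T]$ and $S$ is not small. Since $S\cap W'=g[\pi[T_1]]$, the set $S\cap g[F]$ is small. The closed set $\pr[T\cap\pi^{-1}[S]]$ is nonmeager, so it contains a nonempty clopen set $B'$. Now $\pi[T\restr B']\setminus S$ is small, and hence so is $\pi[T\restr B']\cap g[F]$. Lemma \ref{ideal}(\ref{local}) completes the proof.
\end{proof}

\section{Building modifiers} \label{mod:sec}

A \emph{matching} is a finite or infinite sequence $\sigma$ of pairs $(x_n,y_n)\in K^2$ such that the $x_n$ lie in distinct nonexceptional leaves, and so do the $y_n$. The goal of this section is to show that modifiers can be built by going back and forth.

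\begin{theorem} \label{modifier_thm}
Let $e$ be a finite matching. To each finite matching $\sigma$ extending $e$ one can assign an open set $O_\sigma\subseteq K^2$, both of whose projections equal $K$, so that the following holds. If $\sigma=\langle(x_n,y_n):n<\omega\rangle$ is a matching which extends $e$ and $(x_n,y_n)\in O_{\sigma\restr n}$ for all $n\geq|e|$, then there is a modifier $h$ with $h(x_n)=y_n$ for all $n$.
\end{theorem}

We will approximate the graph of $h$ by periodic open subsets of $\Rbb^2$. In this section a \emph{path} is the graph of a continuous strictly increasing function on a nondegenerate compact interval, traversed from left to right. A \emph{track} is a subset of $P^2$ of the form $z+p$, where $z\in P^2$ and $p$ is a path. Each of its two projections is an arc in a leaf of $P$.

\begin{definition}
A \emph{band of period $N$} is a nonempty open set $U\subseteq\Rbb^2$ with $U=-U=U+N\Zbb^2$ such that:
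\begin{enumerate}
\item[(B1)] for all $u,v\in U$ there is a path in $U$ from $u$ to a point of $v+N\Zbb^2$;
\item[(B2)] for some $u\in U$, the group $\Zbb^2$ is generated by the semigroup
\[
\Lambda_u:=\{\lambda\in\Zbb^2:\text{there is a path in $U$ from $u$ to $u+N\lambda$}\}.
\]
\end{enumerate}
We let $[U]$ be the open set of all $z\in P^2$ which are congruent modulo $N$ to a point of $U$.
\end{definition}

For example, $\Rbb^2$ is a band of period $1$. Exchanging the two coordinates takes bands to bands and tracks to tracks.

\begin{lemma} \label{bands}
Let $U$ be a band of period $N$.
\begin{enumerate}
\item \label{loops} If $v\in U$, then $\Lambda_v$ generates $\Zbb^2$. Moreover, for every sufficiently large integer $r$ there is an $n$ with $(r,n),(r,n+1)\in\Lambda_v$.
\item \label{double} $U$ is a band of period $2N$.
\item \label{prolong} Every point or track in $[U]$ can be prolonged to a track in $[U]$ which extends as far as we wish, in both coordinates and both directions. Both projections of $[U]$ equal $P$.
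\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be as in (B2). Traveling from $v$ to $u$ and back, modulo $N$, gives a $\mu\in\Lambda_v$ with $\mu+\Lambda_u\subseteq\Lambda_v$. Hence $\Lambda_v-\Lambda_v=\Zbb^2$. The first coordinates of the elements of $\Lambda_v$ form a semigroup of positive integers with greatest common divisor $1$, so they include all large integers. Also $\Lambda_v$ has two elements whose difference is $(0,1)$. Adding a suitable element of $\Lambda_v$ to both proves (\ref{loops}).

The image of $\Lambda_v$ in $(\Zbb/2\Zbb)^2$ is a generating subsemigroup of a finite group, and so is the whole group. This gives (B1) for $2N$. The semigroup in (B2) for $2N$ is $\{\lambda:2\lambda\in\Lambda_u\}$, which contains $\Lambda_u$. This proves (\ref{double}).

By (B1), every $v\in U$ is joined by a path to some $v+N\lambda$, where both coordinates of $\lambda$ are positive. Concatenating the translates of this path by the integer multiples of $N\lambda$ gives (\ref{prolong}).
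\end{proof}

Fix a metric $d$ on $P$. The main step is to make a band thin over finitely many arcs.

\begin{lemma} \label{refine}
Let $U$ be a band and $\varepsilon>0$. Let $\gamma_1,\dots,\gamma_k$ $(k>0)$ be tracks in $[U]$ which are permuted by negation and whose first projections lie in distinct leaves. Then there is a band $U'$ such that:
\begin{itemize}
\item $[U']$ contains each $\gamma_j$, and the closure of $[U']$ is contained in $[U]$;
\item if $(x,y)\in\gamma_j$ and $(x,y')\in[U']$, then $d(y,y')<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{bands}(\ref{double}) we may fix a period $N$ of $U$ and an $\eta>0$ such that $d(y,y')<\varepsilon$ whenever $y\bmod N$ and $y'\bmod N$ are within $\eta$. For each $i$ and $j$, fix a \emph{connecting path} in $U$ which leads, modulo $N$, from the end of $\gamma_i$ to the start of $\gamma_j$.

Let $M=mN$ be large. Choose paths $p_j\subseteq U$ congruent to $\gamma_j$ modulo $M$, and let $I_j$ be their projections on the first axis. After translating and renumbering, the left endpoints of $I_1,\dots,I_k,I_1+M$ occur in this order. The gaps between consecutive intervals tend to infinity with $M$. Indeed the lengths of the intervals are fixed, and if $x\in P$ is congruent modulo infinitely many $M$ to reals from a fixed bounded set, then $x\in\Rbb$.

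Let $u$ be the start of $p_1$. Follow $p_1$ and then a translate of the connecting path to $p_2$. We arrive at a point congruent modulo $N$ to the start of $p_2$, whose first coordinate falls short of $I_2$ by a large multiple of $N$. By Lemma \ref{bands}(\ref{loops}) we can continue in $U$ to the start of a translate of $p_2$ by an element of $\{0\}\times N\Zbb$. Follow this translate, and proceed in the same way until $I_1+M$ is reached. The lemma is applied only at finitely many points modulo $N$, and these do not depend on $M$, so this is possible once $M$ is large enough. In the last gap use both of the choices which the lemma offers. For some $n$, we obtain paths $r_0,r_1\subseteq U$ such that $r_i$ leads from $u$ to $u+(M,(n+i)N)$.

Set
\[
\Gamma_0:=(r_0\cup r_1)+(M\Zbb\times N\Zbb),\qquad \Gamma:=\Gamma_0\cup-\Gamma_0.
\]
Then $\Gamma$ is a closed subset of $U$, and for each $j$
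\begin{equation} \label{gate}
\Gamma\cap(I_j\times\Rbb)=p_j+(\{0\}\times N\Zbb).
\end{equation}
This equation holds for $\Gamma_0$ by construction. It holds for $-\Gamma_0$ because $-p_j$ is congruent modulo $M$ to some $p_i$.

Concatenating $\ell$ translates of $r_0$ and $r_1$, we can travel in $\Gamma_0$ from $u$ to
\begin{equation} \label{reach}
u+(\ell M,(\ell n+i)N)\qquad\text{for any }0\leq i\leq\ell.
\end{equation}
Taking $\ell=m$, we see that modulo $M$ any point of $\Gamma_0$ can be joined to any other by a path in $\Gamma_0$. The same is then true of $-\Gamma_0$. It is also true of $\Gamma$, since both $\Gamma_0$ and $-\Gamma_0$ contain $p_1$. Moreover (\ref{reach}) provides paths from $u$ to $u+M\lambda$ for $\lambda=(m,n)$, for $\lambda=(m,n+1)$, and for some $\lambda$ with first coordinate $m+1$. These three vectors generate $\Zbb^2$.

Let $V$ be the set of points at distance less than $\rho$ from $\Gamma$. By (\ref{gate}) and the compactness of $\Rbb^2/M\Zbb^2$, we can take $\rho>0$ so small that $\overline V\subseteq U$ and every point of $V\cap(I_j\times\Rbb)$ is within vertical distance $\eta$ of $p_j+(\{0\}\times N\Zbb)$. Let $U'$ be the set of those $v\in V$ for which $V$ contains both a path from $u$ to $v+M\Zbb^2$ and a path from $v$ to $u+M\Zbb^2$. Since $\Gamma\subseteq U'\subseteq V$, it remains only to check that $U'$ is a band of period $M$.

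It is open, because an endpoint of a path in $V$ can be moved to any sufficiently near point by replacing a short end piece with a line segment. It is invariant under $M\Zbb^2$. It is invariant under negation because $V=-V$ and $-u\in\Gamma$. The paths which witness $v\in U'$ lie in $U'$, and this gives (B1). Finally, (B2) was verified within $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modifier_thm}]
By recursion on the length $n$ of $\sigma$, we define a band $U_\sigma$ and, for $j<n$, a lift $z_j\in P^2$ of $(x_j,y_j)$ and a track $\gamma^\sigma_j\subseteq[U_\sigma]$ through $z_j$. We let $O_\sigma$ be the image of $[U_\sigma]$ in $K^2$. Only those $\sigma$ which have obeyed the earlier open sets matter; for the others put $O_\sigma:=K^2$.

If $\sigma=e$, begin with the band $\Rbb^2$ and arbitrary lifts. Otherwise begin with the objects assigned to the predecessor $\tau$ of $\sigma$, and lift the last pair to a point of $[U_\tau]$. Prolong the tracks and the new points so that the $j$th track extends at least $n$ units to either side of $z_j$ in both coordinates. Since $\sigma$ is a matching, these tracks and their negatives have first projections in $2n$ distinct leaves, and the same holds for the second projections. If $n>0$, apply Lemma \ref{refine} with $\varepsilon=1/n$, and then apply it again with the coordinates exchanged. The result is $U_\sigma$.

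Now let $\sigma$ be an infinite matching as in the theorem and set
\[
\Phi:=\bigcap_{n\geq|e|}[U_{\sigma\restr n}].
\]
This is a compact relation with $\Phi=-\Phi$, and both of its projections equal $P$. For each $j$, the union of the tracks through $z_j$ is contained in $\Phi$ and is the graph of a bijection between two leaves $L_j$ and $L'_j$. By construction, $\Phi$ is single valued at every point of $L_j$ and $\Phi^{-1}$ is single valued at every point of $L'_j$.

Let $P_1$ be the set of $x$ such that $\Phi$ is single valued at every point of $x+\Rbb$. This is a $G_\delta$ set, because for each $n$ it is an open condition on $x$ that $\Phi(x+t)$ have diameter less than $1/n$ whenever $|t|\leq n$. On $P_1$ the relation $\Phi$ is a continuous function $\varphi$, which therefore maps each leaf into a leaf. Define $P_2$ and $\psi:P_2\to P$ in the same way from $\Phi^{-1}$. Then $W_1:=\varphi^{-1}[P_2]$ and $W_2:=\psi^{-1}[P_1]$ are $G_\delta$ unions of leaves and are invariant under negation. They contain the leaves $L_j$ and $L'_j$ respectively, so they are dense. The maps $\varphi$ and $\psi$ restrict to inverse homeomorphisms between them and commute with negation. The induced homeomorphism $h:q[W_1]\to q[W_2]$ is the required modifier.
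\end{proof}

\section{Erd\H{o}s's Question} \label{erdos:sec}

In this section we prove Theorem \ref{main_thm}. If $H$ is a countable set of modifiers, let $W_H$ be the set of points at which every finite composition of members of $H$ and their inverses is defined. This is a comeager union of leaves, and the free group $G_H$ on $H$ acts on it by modifiers.

\begin{definition} \label{condition}
A \emph{condition} is a triple $(D,H,F)$, where $D\subseteq K$ is countable, $H$ is a countable set of modifiers, and $F\in\Ical(D)$, such that:
\begin{enumerate}
\item \label{c1} $D\subseteq W_H$ and $G_H\cdot D$ is transversal;
\item \label{c2} for each $h\in H$, $h[D]\subseteq D$ and $D\setminus h[D]$ is removable from $D$;
\item \label{c3} for each $g\neq1$ in $G_H$, the union of the leaves in $W_H$ which $g$ maps to themselves is small.
\end{enumerate}
A condition $(D',H',F')$ \emph{extends} $(D,H,F)$ if $D\subseteq D'$, $H\subseteq H'$, $F\subseteq F'$, and
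\[
(D'\setminus D)\cap F=\emptyset,\qquad D'\setminus h[D']=D\setminus h[D]\quad\text{for all }h\in H.
\]
\end{definition}

Here $D$ approximates $X$, and $F$ is the set which has been frozen. Extension is transitive. The coordinatewise union of a countable chain of conditions is a condition extending each of them. To see this, use Lemma \ref{ideal}(\ref{remove}), the fact that $\Ical(D)$ is a $\sigma$-ideal which increases with $D$, and the fact that a word involves only finitely many generators.

Given a condition $(D,H,F)$, call $x\in W_H$ \emph{fresh} if the points $g(x)$ $(g\in G_H)$ lie outside $F$ and belong to distinct nonexceptional leaves, none of which meets $G_H\cdot D$.

\begin{lemma} \label{fresh}
The set of points of $K$ which are not fresh belongs to $\Ical(D)$.
\end{lemma}

\begin{proof}
If $h\in H$, then $\Ical(h[D])=\Ical(D)$ by Lemma \ref{ideal}(\ref{remove}). By Lemma \ref{invariance}, both $h$ and $h^{-1}$ therefore map members of $\Ical(D)$ to members of $\Ical(D)$. It follows that $\bigcup_{g\in G_H}g[F]\in\Ical(D)$. The points which violate one of the other requirements form a small set.
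\end{proof}

\begin{lemma} \label{meet}
If $T$ is a cut, then every condition $(D,H,F)$ has an extension $(D',H,F)$ such that $T$ meets $D'$.
\end{lemma}

\begin{proof}
We may assume that $T$ misses $D$. Then $\pi[T]\notin\Ical(D)$, so $\pi[T]$ contains a fresh point $x$. Put $D':=D\cup G_H\cdot x$. As we have added an orbit disjoint from $D$, the sets $D\setminus h[D]$ do not change. They remain removable by Lemma \ref{ideal}(\ref{remove}).
\end{proof}

The next lemma supplies one half of our dichotomy: a removable set can be absorbed.

\begin{lemma} \label{absorb}
Suppose that $(D,H,F)$ is a condition, $C$ is removable from $D$, and $e$ is a finite partial injection from $D$ to $D\setminus C$. Then there is an extension $(D',H\cup\{h\},F)$ such that $e\subseteq h$ and $h[D']=D'\setminus C$.
\end{lemma}

\begin{proof}
Write $G$ for $G_H$. List $e$ as a finite matching and fix the assignment $\sigma\mapsto O_\sigma$ of Theorem \ref{modifier_thm}. Fix a fresh point $z$. We extend $e$ one pair at a time while enlarging a countable, transversal, $G$-invariant set $E$ and a set $D'\subseteq E$. Initially $E=G\cdot D\cup G\cdot z$ and $D'=D$. Freshness always refers to the original condition.

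Let $\sigma$ be the matching built so far. In a forward step we are given an $x\in E$ which is not yet a first coordinate. The set of $y$ with $(x,y)\in O_\sigma$ is nonempty and open. By Lemma \ref{fresh} it contains a fresh point $y$ whose leaf misses $E$. Append $(x,y)$ to $\sigma$ and add $G\cdot y$ to $E$, which remains transversal. If $x\in D'$, add $G\cdot y$ to $D'$ as well. In a backward step we are given a $y\in E$ which is not yet a second coordinate, and we choose a fresh $x$ in the same manner. We append $(x,y)$ and add $G\cdot x$ to $E$. If $y\in D'\setminus C$, we add $G\cdot x$ to $D'$ as well.

Arrange the steps so that every point which enters $E$ eventually occurs both as a first and as a second coordinate. From now on $E$ and $D'$ denote the final sets. Theorem \ref{modifier_thm} gives a modifier $h\supseteq e$ which permutes $E$. Every pair $(x,y)$ of the matching satisfies
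\[
x\in D'\quad\Longleftrightarrow\quad y\in D'\setminus C,
\]
so $h[D']=D'\setminus C$. Let $H':=H\cup\{h\}$. Since $E$ is transversal and is permuted by each member of $H'$, clause (\ref{c1}) of Definition \ref{condition} holds. Since $D'\setminus D$ is a union of $G$-orbits of fresh points, clause (\ref{c2}) and the requirements for an extension follow as in Lemma \ref{meet}.

For clause (\ref{c3}), consider the graph whose vertices are the $G$-orbits in $E$, with one edge from $G\cdot x$ to $G\cdot y$ for each pair $(x,y)$ of the matching. Every step attached a new vertex by a single edge. Hence the component of $G\cdot z$ is a tree, and $G$ acts freely on each of its vertices. Write a nontrivial element of $G_{H'}$ as
\[
w=g_kh^{\epsilon_k}\cdots g_1h^{\epsilon_1}g_0,
\]
where $g_i\in G$, $\epsilon_i=\pm1$, and $g_i\neq1$ whenever $\epsilon_{i+1}=-\epsilon_i$. Evaluating $w$ at $z$ traces a walk of length $k$ in this tree. The walk never reverses an edge, since this would require some $g_i$ with $\epsilon_{i+1}=-\epsilon_i$ to fix a point. Therefore $w(z)\neq z$; when $k=0$ this holds because $z$ is fresh. As $E$ is transversal, $w$ moves the leaf of $z$.

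The relation of lying in the same leaf is the union of the compact sets $\{(q(x),q(x+t)):x\in P,\ |t|\leq n\}$. So the union of the leaves fixed by $w$ is a relative $F_\sigma$ subset of $W_{H'}$. It misses a dense leaf, and hence is meager. Being a union of leaves, it is small.
\end{proof}

We now assume CH and carry out the construction. A \emph{task} is a cut, a closed subset of $K$, or a pair $(C,e)$ where $C\subseteq K$ is countable and $e$ is a finite partial injection from $K$ to $K\setminus C$. List the tasks in type $\omega_1$ so that each occurs uncountably often. Define a chain of conditions $(D_\alpha,H_\alpha,F_\alpha)$ for $\alpha<\omega_1$, starting with $(\emptyset,\emptyset,\emptyset)$ and taking unions at limit stages. The step from $\alpha$ to $\alpha+1$ depends on the $\alpha$th task.
\begin{itemize}
\item For a cut, apply Lemma \ref{meet}.
\item For a closed set $Q$, add $Q\setminus Q^{D_\alpha}$ to $F_\alpha$. This is permitted by Lemma \ref{ideal}(\ref{closed}).
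\item For a pair $(C,e)$, do nothing unless $C\subseteq D_\alpha$ and $e\subseteq D_\alpha^2$. In that case apply Lemma \ref{absorb} if $C$ is removable from $D_\alpha$. If it is not, take a cut $S$ as in Lemma \ref{ideal}(\ref{pinned}) and add $\pi[S]$ to $F_\alpha$; we then say that $C$ is \emph{sealed}.
\end{itemize}
Set $X:=\bigcup_{\alpha<\omega_1}D_\alpha$. Observe that $X\cap F_\alpha\subseteq D_\alpha$ for every $\alpha$. In particular, if $C$ is sealed, then some cut misses $X\setminus C$.

The following proposition plays the role of the frozen cone property in \cite{CEM}.

\begin{proposition} \label{seal}
If $A\subseteq X$ is uncountable, then some cut misses $X\setminus A$.
\end{proposition}

\begin{proof}
It suffices to find a sealed subset of $A$. Discarding countably many points, we may assume that every nonempty relatively open subset of $A$ is uncountable. Let $Q$ be the closure of $A$ in $K$. Call a rectangle $R$ \emph{$\xi$-good} if its interior contains a cut $T$, with the same base as $R$, such that $T$ misses $D_\xi$ and $\pi[T]\setminus Q$ is small. This property becomes stronger as $\xi$ increases. Let $\Rcal$ be the family of rectangles which are $\xi$-good for all $\xi<\omega_1$. It is closed under shrinking bases. Since there are countably many rectangles, there is a $\beta$ such that every $\beta$-good rectangle is in $\Rcal$. We may assume that the $\beta$th task is $Q$.

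Choose a countable $C\subseteq A\setminus D_\beta$ which is dense in $Q$. By the action taken at stage $\beta$, we have $C\subseteq Q^{D_\beta}$. Fix an $\alpha$ such that $C\subseteq D_\alpha$ and the $\alpha$th task is $(C,\emptyset)$. We will apply Lemma \ref{fusion} to the family $\Rcal$, the set $\pi^{-1}[C]$, and the complements of the countably many points of $\pi^{-1}[D_\alpha\setminus C]$.

Let $(c,s)\in\pi^{-1}[C]$. Because $C\subseteq Q^{D_\beta}$ and $\Delta$ preserves cuts, there is a cut $T$ missing $D_\beta$ with $T_c=\{s\}$ and $\pi[T]\setminus Q$ small. Its restrictions show that $(c,s)$ has a neighborhood base of $\beta$-good rectangles, and these belong to $\Rcal$. The interior of a member of $\Rcal$ meets $\pi^{-1}[Q]$, and hence meets $\pi^{-1}[C]$ since $\pi$ is open. This verifies hypothesis (\ref{fus1}).

For hypothesis (\ref{fus2}), let $R\in\Rcal$, $c\in\pr[R]$, and $v\in\pi^{-1}[D_\alpha\setminus C]$. For $\alpha\leq\xi<\omega_1$, let $T_\xi$ witness that $R$ is $\xi$-good. The part of $T_\xi$ over $c$ is a compact segment which lies in the interior of $R$ and omits $v$. So there is a rectangle $R_\xi\subseteq R\setminus\{v\}$, with $c$ in its base, which is $\xi$-good by virtue of a restriction of $T_\xi$. Some rectangle equals $R_\xi$ for uncountably many $\xi$, and this rectangle is in $\Rcal$.

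Lemma \ref{fusion} now gives a cut which misses $D_\alpha\setminus C$ and all of whose subcuts meet $C$. Thus $C$ is not removable from $D_\alpha$, and it is sealed at stage $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Every cut meets $X$. Hence $X$ is dense in the plane continuum $K$, and it is connected by Proposition \ref{conn_char}.

Let $Y\subseteq X$ be nondegenerate and connected, and let $e$ be a finite partial injection from $X$ to $Y$. Since $X$ is transversal, Lemma \ref{wide} shows that $Y$ is dense. Therefore every cut meets $Y$. By Proposition \ref{seal}, the set $C:=X\setminus Y$ is countable. Choose an $\alpha$ such that $C\subseteq D_\alpha$, $e\subseteq D_\alpha^2$, and the $\alpha$th task is $(C,e)$. As no cut misses $Y$, the set $C$ is not sealed. So at stage $\alpha$ we added a modifier $h\supseteq e$ by Lemma \ref{absorb}. For every $\xi>\alpha$ it is defined on $D_\xi$ and satisfies $h[D_\xi]=D_\xi\setminus C$. Hence $h\restr X$ is a homeomorphism of $X$ onto $Y$ which extends $e$.
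\end{proof}

\section{Concluding remarks} \label{remarks:sec}

We first confirm that the property in Theorem \ref{rudin_thm} does not by itself settle Question \ref{erdos_q}.

\begin{proposition} \label{not_enough}
Assume CH. There is a connected plane set whose nondegenerate connected subsets are all co-countable in it but are not all homeomorphic.
\end{proposition}

\begin{proof}
Let $X$ be as above, fix $x\in X$, and let $X^+:=X\cup\{z\}$, where $z\neq x$ lies in the leaf of $x$. Then $X^+$ is connected, and by Lemma \ref{wide} its nondegenerate connected subsets are dense. Every cut has a subcut missing $\{z\}$, so Propositions \ref{seal} and \ref{conn_char} show that these subsets are co-countable.

By Lemma \ref{wide}, if a nonempty open set is deleted from $X$, then any two remaining points are separated by a relatively clopen set. We claim that this fails for $X^+$. Let $O\subseteq K$ be a nonempty open set whose closure misses the arc from $x$ to $z$. If $x$ and $z$ could be separated in $X^+\setminus O$, then $X^+\setminus\overline O$ would be covered by disjoint open sets $U\ni x$ and $V\ni z$. Lemma \ref{crossing}, applied to their preimages and a thin rectangle along a lift of the arc, would give a cut missing $X$. This is impossible, so $X$ and $X^+$ are not homeomorphic.
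\end{proof}

Next we show that an example inside $K$ requires some hypothesis beyond ZFC. The assumption below holds, for instance, in the random and Sacks models.

\begin{proposition}
If $\cov(\mathcal M)<\cf(\cont)$, then every nondegenerate connected $X\subseteq K$ has a nondegenerate connected subset which is not homeomorphic to it.
\end{proposition}

\begin{proof}
If $X$ is not dense, then it is an interval in an arc and the conclusion is clear. Suppose that $X$ is dense. The space $K$ is covered by $\cov(\mathcal M)$ sets of the form $E=\pi[Z\times[0,1]]$ with $Z\subseteq\Omega$ closed and nowhere dense. Since $|X|=\cont$, one of them has $|X\cap E|=\cont$. As $E$ is compact and small, every cut has a restriction which misses $E$. Hence every cut meets $X\setminus E$, and all $2^{\cont}$ sets between $X\setminus E$ and $X$ are connected. At most $\cont$ of them are continuous images of $X$.
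\end{proof}

Theorem \ref{main_thm} shows that a positive answer to Question \ref{erdos_q} cannot be proved in ZFC. We do not know whether a positive answer is consistent, or whether a counterexample of a different kind can be constructed in ZFC.

\end{document}
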